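\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\textup{d}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Global Birkhoff decompositions with sharp bounds]
{Global Birkhoff Decompositions with Sharp Bounds for Almost Split Real Forms over Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brander showed that the Birkhoff decomposition is global in the almost split real forms of a loop group that come from a compact Lie group. We prove it for real forms of Lie groups in an arbitrary Banach algebra, assuming only that they are bounded in some seminorm which dominates the spectral radius. For the unitary groups $U_n(A)$, $n\ge2$, of a Banach $*$-algebra this assumption is also necessary: the decomposition is global if and only if $A$ is hermitian. We also make the theorem quantitative. If a unitary loop has $H^s$ norm $R$, with $s>1/2$, then its factors have norm at most $\exp(C_sR^{1/s})$. The constant does not depend on the dimension, and the exponent is optimal for every compact group of positive dimension. An Iwasawa-type decomposition and a criterion for the global existence of wave maps follow.
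\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a complex unital Banach algebra, and let $G^\C$ be a complex Lie subgroup of the group $A^\times$ of invertible elements. By this we mean a closed subgroup for which there is a closed complex Lie subalgebra $\g^\C\subset A$ with $\exp\g^\C\subset G^\C$, and with $\log g\in\g^\C$ for all $g\in G^\C$ near $1$. Let $\rho$ be an antiholomorphic involutive automorphism of $G^\C$, with fixed point group $G$, and let $\g$ be the Lie algebra of $G$. None of these groups is assumed connected or finite dimensional.

Fix $1\le p<\infty$ and $s>1/p$. For a Banach space $E$, let $W(E)$ be the Besov space $B^s_{p,p}({\mathbb S}^1,E)$, whose definition is recalled in Section \ref{prelim}. If $p=2$ and $\dim E<\infty$, this is the Sobolev space $H^s$. Every H\"older continuous loop lies in $W(E)$ for some $s$ and $p$. Write $\Lambda G^\C$ for the group of $G^\C$-valued elements of $W(A)$. Let $\D^+$ be the unit disc and $\D^-$ its exterior in the Riemann sphere. The subgroup $\Lambda^\pm G^\C$ consists of the loops with a continuous extension $\overline{\D^\pm}\to G^\C$ that is holomorphic on $\D^\pm$. A subscript $*$ indicates that the extension has the value $1$ at $0$, respectively at $\infty$. For $\varepsilon=\pm1$ we consider the \emph{almost split real form}
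\[
\hh:=\{x\in\Lambda G^\C ~|~ x(\varepsilon\bar\lambda)=\rho(x(\lambda))\},
\]
and its subgroups $\hh^\pm:=\hh\cap\Lambda^\pm G^\C$ and $\hh^\pm_*:=\hh\cap\Lambda^\pm_*G^\C$.

Brander \cite{brander} proved that $\hh=\hh^-_*\cdot\hh^+$ for $H^s$ loops when $G$ is a compact connected semisimple Lie group. His proof starts from the factorization $x=x_-Dx_+$ of Pressley and Segal \cite{ps}, and excludes a non-trivial middle term $D$ by positivity. Zhou's vanishing lemma \cite{zhou} for Riemann--Hilbert problems is an argument of the same kind. Such arguments leave two questions open. They give no bound for the factors, and a priori bounds for particular problems have required separate work, as in \cite{dz}. They also depend on finite dimensionality, since the Toeplitz operator of an operator valued loop need not be Fredholm, and a factorization $x_-Dx_+$ need not exist. For the theory in infinite dimensions, without a reality condition, see Gohberg and Leiterer \cite{gl} and Gl\"ockner \cite{glockner}.

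\subsection{Results}
Let $\spr$ denote the spectral radius in $A$. We say that $G$ is of \emph{bounded type} if there is a continuous submultiplicative seminorm $q$ on $A$ such that
\begin{equation}\label{bt}
\spr(a)\le q(a)\quad\text{for all }a\in A,\qquad\qquad \beta:=\sup_{g\in G}q(g)<\infty.
\end{equation}
Every bounded $G$ is of bounded type, with $q$ the norm. This includes the compact groups and the unitary groups of $C^*$-algebras. Many unbounded groups qualify as well. One is the gauge group $C^k(M,U(n))$ of a compact manifold, with $q$ the supremum norm. Another is the Euclidean motion group in an algebra of block triangular matrices, with $q$ the norm of the block diagonal part.

\begin{theorem}\label{thm1}
If $G$ is of bounded type, then multiplication
\[
\hh^-_*\times\hh^+\to\hh
\]
is a real analytic diffeomorphism onto $\hh$, and $G$ is a deformation retract of $\hh$.
\end{theorem}

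The next result is new, as far as we know, even for $G=SU(2)$. Write $\|x\|_{W,q}$ for the Besov norm computed with $q$ in place of the norm of $A$.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, let $x=x_-x_+$ and $R:=1+\|x\|_{W,q}+\|x^{-1}\|_{W,q}$. Then
\begin{equation}\label{mainest}
\|x_\pm\|_{W,q},\ \|x_\pm^{-1}\|_{W,q}\ \le\ \beta\exp\big(CR^{1/s}\big),
\end{equation}
where $C$ depends only on $s$ and $p$. If some element of $\g$ has non-zero spectral radius, then there are $c>0$ and loops in $\hh$, with $R$ arbitrarily large, such that $\sup_{|\lambda|=1}q(x_+(\lambda))\ge\exp(cR^{1/s})$.
\end{theorem}

In Brander's setting one has $G\subset U(n)$ and can take $q$ to be the operator norm. Then $\beta=1$, the loops $x$ and $x^{-1}$ have the same norm, and (\ref{mainest}) is uniform in $n$ and $G$. The restriction $s>1/2$ cannot be relaxed to $s\ge1/2$ (Remark \ref{endpoint}).

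For unitary groups we can say exactly when the decomposition is global. Recall that a Banach $*$-algebra is \emph{hermitian} if its self-adjoint elements have real spectrum.

\begin{theorem}\label{thm3}
Let $A$ be a unital Banach algebra with a continuous involution $*$, and let $n\ge2$. Take $G^\C=GL_n(A)\subset M_n(A)$ and $\rho(g)=(g^*)^{-1}$, so that $G=U_n(A)$. The following are equivalent:
\begin{enumerate}
\item $A$ is hermitian;
\item $G$ is of bounded type;
\item $\hh=\hh^-_*\cdot\hh^+$;
\item the identity component of $\hh$ is contained in $\hh^-_*\cdot\hh^+$.
\end{enumerate}
\end{theorem}

For general $G$ we do not obtain a necessary and sufficient condition (Remark \ref{open}). Twisted loop groups and an Iwasawa-type decomposition are treated in Theorem \ref{thm4}.

We use the continuity method. The factors of a loop in $\hh$ take values in $G$ along a line, and a maximum principle on the two half planes converts this into an a priori bound. The closest earlier work in infinite dimensions is that of Lempert \cite{lempert} and Wu \cite{wu}. They solve the Dirichlet problem for flat hermitian metrics on Hilbert bundles, also by the continuity method and a maximum principle; Coifman and Semmes \cite{cs} treat Finsler metrics in finite rank. For the unitary group of a $C^*$-algebra, the existence of the factors can be viewed as such a Dirichlet problem on a half plane. Our argument uses no hermitian metric. It combines an almost holomorphic extension as in Dyn'kin \cite{dynkin}, a dyadic subdivision as in Birman and Solomyak \cite{bs}, and Richberg's way of patching subharmonic functions by maxima \cite{richberg}.

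\subsection{Applications}
The dressing action and the d'Alembert-type construction of wave maps discussed in \cite{brander} both rest on the Birkhoff decomposition. Theorem \ref{thm1} makes the required splitting global for all groups of bounded type, and Theorem \ref{thm2} bounds the resulting frames in terms of the data. In Section \ref{app} we work out one case. The characteristic initial value problem for wave maps into $U_n(A)$, $n\ge2$, is globally solvable for all smooth data exactly when $A$ is hermitian.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
The substitution $\lambda\mapsto i\lambda$ exchanges the two values of $\varepsilon$, so from now on $\varepsilon=1$.

\subsection{Preliminaries}\label{prelim}
Write $\lambda=e^{i\zeta}$ with $\zeta=\theta+it$. Let $S_j$, $j\ge0$, be the de la Vall\'ee Poussin operator, whose Fourier multiplier is $1$ for $|n|\le2^j$, is $0$ for $|n|\ge2^{j+1}$, and is linear in between. Put $S_j=0$ for $j<0$ and $\Delta_j=S_j-S_{j-1}$. Then $W(E)$ is defined by the norm
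\[
\|x\|_W:=\Big(\sum_{j\ge0}2^{jsp}\|\Delta_jx\|_{L^p}^p\Big)^{1/p}.
\]
Let $P_-$ be the projection onto the strictly negative frequencies and $P_+=1-P_-$. The convolution kernels of $S_j$ and of $P_\pm\Delta_j$ are bounded in $L^1$, uniformly in $j$. Hence $P_\pm$ are bounded on $W(E)$ for every $E$. We write $W^+(E)$, $W^-(E)$ and $W^-_*(E)$ for the subspaces with frequencies $\ge0$, $\le0$ and $<0$ respectively.

If $y$ is a trigonometric polynomial of degree at most $d$, the maximum principle gives
\begin{equation}\label{bern}
\|y(\cdot+it)\|_{L^p}\le e^{d|t|}\|y\|_{L^p}.
\end{equation}
Since $\|y\|^p$ is subharmonic, it follows that
\begin{equation}\label{nik}
\|(\Delta_jx)(\zeta)\|\le C2^{-j(s-1/p)}\|x\|_W\qquad\text{for }|t|\le2^{1-j}.
\end{equation}
So the elements of $W(E)$ are continuous. Trigonometric polynomials are dense in $W(E)$.

For algebra valued loops, $\Delta_j(xy)=\Delta_j(xy-S_{j-3}x\,S_{j-3}y)$, which gives
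\[
\|xy\|_W\le C(\|x\|_W\|y\|_\infty+\|x\|_\infty\|y\|_W).
\]
Thus $W(A)$ is a Banach algebra, up to an equivalent norm, in which the spectral radius of $x$ is at most $\|x\|_\infty$. In particular $\log x\in W(A)$ if $\|x-1\|_\infty<1$. Approximating $x^{-1}$ uniformly by trigonometric polynomials, one sees also that a pointwise invertible $x\in W(A)$ is invertible in $W(A)$.

It follows that $\hh$, $\hh^-_*$ and $\hh^+$ are closed real Lie subgroups of $W(A)^\times$. The Lie algebra $\mathfrak h$ of $\hh$ consists of the loops in $W(A)$ with all Fourier coefficients in $\g$, and it is the direct sum of the Lie algebras of $\hh^-_*$ and $\hh^+$. By Liouville's theorem, a continuous loop has at most one factorization $x_-x_+$ with $x_-(\infty)=1$. So, by the inverse function theorem and translation, multiplication is a real analytic diffeomorphism from $\hh^-_*\times\hh^+$ onto an open subset $\mathcal U$ of $\hh$. In the same way, the \emph{big cell}
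\[
\mathcal B(A):=W^-(A)^\times\cdot W^+(A)^\times
\]
is open in $W(A)^\times$, and the normalized factors are continuous on it.

Finally, let $x\in\hh^\pm$. The holomorphic functions $x(\lambda)$ and $\rho(x(\bar\lambda))$ on $\D^\pm$ have the same boundary values, so they are equal. Therefore
\begin{equation}\label{real}
x(\lambda)\in G\qquad\text{for all real }\lambda\in\overline{\D^\pm}.
\end{equation}

\subsection{The a priori estimate}
The following proposition involves no group and no involution.

\begin{proposition}\label{prop1}
Let $B$ be a unital Banach algebra, $x\in W(B)^\times$ and $R=1+\|x\|_W+\|x^{-1}\|_W$. Suppose that $f_\pm\in W^\pm(B)$ satisfy $f_+=f_-x$, and that $\|f_\pm(\lambda)\|\le\beta$ for all real $\lambda\in\overline{\D^\pm}$. Then
\[
\|f_\pm\|_W\le\beta\exp(CR^{1/s}),
\]
where $C$ depends only on $s$ and $p$.
\end{proposition}

\begin{proof}
Throughout, constants depend only on $s$ and $p$, and the function $-\infty$ counts as subharmonic. We work on the strip $\Sigma=\{0\le\theta\le\pi\}$, which corresponds to the upper half of the $\lambda$-plane. The lower half is treated identically. Note that $\D^+$ corresponds to $t>0$.

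\emph{Step 1: an almost holomorphic function.}
Put $y_j=\Delta_jx$ and $\tilde y_j=\Delta_j(x^{-1})$; these are entire functions of $\zeta$. Choose a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, with $|\chi'|\le2$. Define
\[
Y(\zeta)=\sum_j\chi(2^jt)\,y_j(\zeta),\qquad \tilde Y(\zeta)=\sum_j\chi(2^jt)\,\tilde y_j(\zeta).
\]
By (\ref{nik}), these functions are continuous and bounded by $CR$. They equal $x$ and $x^{-1}$ on $t=0$, are smooth for $t\ne0$, and vanish for $|t|\ge2$. Give $E=B\oplus B$ the maximum norm, and set
\[
F=(f_+,\ f_+\tilde Y)\quad\text{for }t\ge0,\qquad\qquad F=(f_-Y,\ f_-)\quad\text{for }t\le0.
\]
Both formulae give $(f_+,f_-)$ on $t=0$. So $F$ is continuous and bounded, it is holomorphic for $|t|>2$, and $\|F\|\le CR\beta$ on $\partial\Sigma$. For $t\ne0$ we have $\dbar F=VF$, where $V(\zeta)$ is the operator on $E$ given by
\[
V(a,b)=(0,\ a\,\dbar\tilde Y)\quad(t>0),\qquad\qquad V(a,b)=(b\,\dbar Y,\ 0)\quad(t<0).
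\]
On the layer $L_j=\{2^{-j}\le|t|\le2^{1-j}\}$ it satisfies
\begin{equation}\label{Vbound}
\|V\|\le2^j(\|y_j\|+\|\tilde y_j\|).
\end{equation}
Put $u=\log\|F\|$.

\emph{Step 2: good and bad intervals.}
For $k\ge0$, let $\mathcal I_k$ be the subdivision of $[0,4]$ into intervals of length $2^{-k}$. For $I\in\mathcal I_k$, let $D_I$ be the open disc of radius $8\cdot2^{-k}$ about the midpoint $c_I$ of $I$. It meets $L_j$ only if $j\ge k-2$. Define
\[
b_{I,j}=\sup_{\zeta\in D_I,\ |t|\le2^{1-j}}(\|y_j\|+\|\tilde y_j\|),\qquad
e_I=\sum_{j\ge\max(0,k-2)}(j-k+3)\,b_{I,j}.
\]
For $j\ge k-2$, the sub-mean value inequality on discs of radius $2^{-j}$ bounds $b_{I,j}^p$ by $C4^j$ times the integral of $\|y_j\|^p+\|\tilde y_j\|^p$ over the rectangle $|\theta-c_I|\le12\cdot2^{-k}$, $|t|\le3\cdot2^{-j}$. These rectangles have bounded overlap modulo $2\pi$. So (\ref{bern}) gives $\sum_{I\in\mathcal I_k}b_{I,j}^p\le C2^j(R2^{-js})^p$. Since $s>1/p$, Minkowski's inequality yields
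\begin{equation}\label{esum}
\sum_{I\in\mathcal I_k}e_I^p\le C\,2^k(R2^{-ks})^p.
\end{equation}
In particular $e_I\le CR2^{-k(s-1/p)}$.

The integral of $1/|\zeta-z|$, with respect to area in $z$, over a rectangle with sides $h\le l$ is at most $Ch(1+\log(l/h))$. Applying this to $D_I\cap L_j$ and using (\ref{Vbound}), we get
\begin{equation}\label{kato}
\sup_{\zeta\in\C}\ \frac1\pi\iint_{D_I}\frac{\|V(z)\|}{|\zeta-z|}\,\dd A(z)\le C_0e_I.
\end{equation}
Call $I$ \emph{good} if $C_0e_I\le1/4$, and \emph{bad} otherwise. Start with $\mathcal I_0$, and bisect each bad interval until only good ones remain. The process stops, because all sufficiently short intervals are good. The rectangle $[0,4]\times[-2,2]$ is then the union of finitely many pieces of two kinds:
\begin{itemize}
\item the box $I\times[-2|I|,2|I|]$, for each good $I$ of the final partition;
\item the two squares forming $I\times\{|I|\le|t|\le2|I|\}$, for each $I$ that was bisected.
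\end{itemize}

\emph{Step 3: local comparison.}
To each piece we attach an open disc $D_\nu$, with centre $\zeta_\nu$ and radius $r_\nu$, such that the closed concentric disc of radius $r_\nu/2$ contains the piece. We also attach a number $m_\nu>0$ and a subharmonic function $u_\nu$ on $D_\nu$ with
\begin{equation}\label{compare}
u-m_\nu\le u_\nu\le u+m_\nu\qquad\text{on }D_\nu.
\end{equation}

For a box take $D_\nu=D_I$. Consider the equation
\[
h(\zeta)=1-\frac1\pi\iint_{D_I}\frac{h(z)V(z)}{\zeta-z}\,\dd A(z)
\]
for a bounded continuous function $h$ whose values are operators on $E$. The integral is continuous in $\zeta$, since it is the uniformly convergent sum of the contributions of the layers $L_j$. By (\ref{kato}) and the contraction principle there is a solution, and $\|h-1\|\le1/3$. Off the line $t=0$ we have $\dbar h=-hV$ in $D_I$, in the sense of distributions, and so $\dbar(hF)=0$. As $hF$ is continuous, it is holomorphic on all of $D_I$ by Morera's theorem. Take $u_\nu=\log\|hF\|$ and $m_\nu=1$.

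For a square belonging to $I\in\mathcal I_k$, take the concentric disc of radius $\sqrt2\cdot2^{-k}$. It lies in $D_I\cap\{0<|t|<3\cdot2^{-k}\}$, where $\chi(2^jt)=1$ for $j\le k-2$. If the square lies in $t<0$, put
\[
F_\nu=\Big(f_-\sum_{j\le k-2}y_j,\ f_-\Big).
\]
This function is holomorphic on $D_\nu$, and
\[
\|F-F_\nu\|\le e_I\|f_-\|\le e_I\min(\|F\|,\|F_\nu\|).
\]
If the square lies in $t>0$, the same holds for $F_\nu=(f_+,\ f_+\sum_{j\le k-2}\tilde y_j)$, with $f_+$ in place of $f_-$. Take $u_\nu=\log\|F_\nu\|$ and $m_\nu=\log(1+e_I)$.

\emph{Step 4: the maximum principle.}
Put $\psi_\nu=m_\nu(3-6|\zeta-\zeta_\nu|^2/r_\nu^2)$, and
\[
v(\zeta)=\max\Big(u(\zeta),\ \max_{\nu:\ \zeta\in D_\nu}\big(u_\nu(\zeta)+\psi_\nu(\zeta)\big)\Big).
\]
By (\ref{compare}), $u_\nu+\psi_\nu\ge u$ in a neighbourhood of the $\nu$-th piece, while $u_\nu+\psi_\nu\le u$ near $\partial D_\nu$. Also $u\le v\le u+4\max m_\nu$.

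The Green function of the strip is
\[
\Gamma(\zeta,z)=\log\left|\frac{\sin\frac12(\zeta+\bar z)}{\sin\frac12(\zeta-z)}\right|
\le\frac12\log\Big(1+\frac{\pi^2}{|\zeta-z|^2}\Big).
\]
Define
\[
\Phi(\zeta)=\frac{12}\pi\sum_\nu\frac{m_\nu}{r_\nu^2}\iint_{D_\nu\cap\Sigma}\Gamma(\zeta,z)\,\dd A(z).
\]
Then $\Phi\ge0$ is superharmonic, with Laplacian at most $-24m_\nu/r_\nu^2$ on $D_\nu\cap\Sigma$. The Laplacian of $\psi_\nu$ equals $-24m_\nu/r_\nu^2$. Thus $u_\nu+\psi_\nu-\Phi$ is subharmonic in the interior of $D_\nu\cap\Sigma$, and $u-\Phi$ is subharmonic where $|t|>2$.

Consider the definition of $v$ near an interior point of $\Sigma$. The terms for which the point lies on $\partial D_\nu$ can be omitted. If $|t|\le2$ at the point, then it lies in one of the pieces, so the term $u$ can be omitted as well. Hence $v-\Phi$ is locally a finite maximum of subharmonic functions, and is subharmonic. It is bounded above, so the Phragm\'en--Lindel\"of principle gives
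\begin{equation}\label{maxp}
u\le\log(CR\beta)+4\max_\nu m_\nu+\Phi\qquad\text{on }\Sigma.
\end{equation}
By Step 2, $\max m_\nu\le C\log(2R)$.

\emph{Step 5: the size of $\Phi$.}
Fix $\zeta=\theta+it\in\Sigma$, and put
\[
\gamma_I=\log\frac{16}{|I|+\operatorname{dist}(\theta,I)}\ \ge1.
\]
A disc attached to $I$ lies in $D_I$ and has radius comparable to $|I|$. By the bound on $\Gamma$, it contributes at most $Cm_\nu\gamma_I$ to $\Phi(\zeta)$. Each good interval of the final partition either belongs to $\mathcal I_0$ or is half of a bad interval, and halving increases $\gamma_I$ by at most $\log2$. Since $\log(1+e_I)$ is bounded below on bad intervals, we obtain
\[
\Phi(\zeta)\le C+C\sum_{k\ge0}\sigma_k,\qquad
\sigma_k:=\sum_{I\in\mathcal I_k\text{ bad}}\gamma_I\log(1+e_I).
\]
All powers of the logarithm are locally integrable, so $\sum_{I\in\mathcal I_k}\gamma_I^a\le C_a2^k$ for every $a>0$. Let $0<\alpha<p$. On bad intervals $\log(1+e_I)\le C_\alpha e_I^\alpha$. With $N=R^{1/s}$, H\"older's inequality and (\ref{esum}) give
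\[
\sigma_k\le C_\alpha2^k(R2^{-ks})^\alpha=C_\alpha N\,(2^k/N)^{1-\alpha s}.
\]
Use $\alpha=1/(2s)$ when $2^k\le N$, and a fixed $\alpha\in(1/s,p)$ when $2^k>N$. Both sums are geometric, and so $\Phi\le CN$. On $t=0$, (\ref{maxp}) now reads
\[
\|f_\pm\|_\infty\le\beta\exp(CR^{1/s}).
\]

\emph{Step 6: the Besov norms.}
For $j\ge1$, the loop $f_-S_{j-2}x$ has only frequencies below $2^{j-1}$. Hence
\[
\Delta_jf_+=P_+\Delta_j\big(f_-(x-S_{j-2}x)\big),
\]
and this also holds for $j=0$. It follows that $\|f_+\|_W\le C\|f_-\|_\infty\|x\|_W$. In the same way $f_-=f_+x^{-1}$ gives $\|f_-\|_W\le C\|f_+\|_\infty\|x^{-1}\|_W$. The factor $CR$ can be absorbed in the exponential.
\end{proof}

\subsection{From the seminorm to the norm}
Let $q$ be a continuous submultiplicative seminorm on $A$ with $\spr\le q$. Let $B$ be the Hausdorff completion of $(A,q)$, and $\kappa:A\to B$ the canonical homomorphism. It has dense image, and $\|x\|_{W,q}=\|\kappa x\|_W$. Part (1) of the next lemma is well known, and goes back to Swan \cite{swan}.

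\begin{lemma}\label{spectral}
\begin{enumerate}
\item A matrix $M\in M_n(A)$ is invertible if $\kappa M$ is invertible.
\item There is $\delta>0$ such that every $y\in W(A)^\times$ with $\|y-1\|_{W,q}<\delta$ belongs to $\mathcal B(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By density, there is $M'\in M_n(A)$ such that $\kappa(MM')$ and $\kappa(M'M)$ are as close as we like to the identity. Apply Gaussian elimination to $MM'$ and $M'M$. Each pivot has the form $1-a$ with $q(a)<1$, and is invertible because $\spr\le q$. So both products are invertible, and hence so is $M$.

(2) Define $T_yf=P_-(fy)$ on $W^-_*(A)$, and use the same notation for the corresponding operator on $W^-_*(B)$. Choose $\delta$ so small that $\kappa y\in\mathcal B(B)$, and that $T_y$ and $T_{y^{-1}}$ are invertible over $B$. We have
\[
T_{y^{-1}}T_y=1-K,\qquad Kf=P_-\big(P_+(fy)\,y^{-1}\big).
\]
Let $K_0$ be obtained from $K$ on replacing $y$ and $y^{-1}$ by $A$-valued trigonometric polynomials, of degree at most $n$. Take them so close to $y$ and $y^{-1}$ that $K_1=K-K_0$ has norm less than $1$ over both $A$ and $B$. If $\Pi$ is the projection onto the frequencies $-1,\dots,-n$, then $K_0=K_0\Pi$. Therefore
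\[
1-K=(1-K_1)(1-L\Pi),\qquad L=(1-K_1)^{-1}K_0,
\]
and $1-K$ is invertible if and only if $1-\Pi L$ is invertible on the range of $\Pi$. All these operators commute with left multiplication by constants. So $1-\Pi L$ acts on $A^n$ as right multiplication by a matrix $M\in M_n(A)$, and on $B^n$ as right multiplication by $\kappa M$. The latter matrix is invertible, so by (1), $T_{y^{-1}}T_y$ is invertible over $A$. The same argument applies to $T_yT_{y^{-1}}$. Thus $T_y$ is invertible over $A$.

Solve $T_yf=-P_-y$, and put $f_-=1+f$ and $f_+=f_-y\in W^+(A)$. Let $\kappa y=b_-b_+$ be the normalized factorization over $B$. Since $T_y$ is injective over $B$, we have $\kappa f_-=b_-^{-1}$ and $\kappa f_+=b_+$. By (1), $f_\pm$ is invertible at every point of $\overline{\D^\pm}$. Hence $f_\pm\in W^\pm(A)^\times$, and $y=f_-^{-1}f_+\in\mathcal B(A)$.
\end{proof}

\subsection{The components of $\hh$}
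The proof of the next lemma contains a polar decomposition of the identity component $[G^\C]_e$. For closely related decompositions see Neeb \cite{neeb}.

\begin{lemma}\label{components}
If $G$ is of bounded type, then $\hh=G\cdot[\hh]_e$.
\end{lemma}

\begin{proof}
For $X\in\g$ we have $\spr(e^{tX})\le\beta$ for all real $t$, so $X$ has imaginary spectrum. Put $\mu(g)=g\rho(g)^{-1}$. Let $\Omega$ be the component containing $1$ of the open set of $g\in G^\C$ for which the spectrum of $\mu(g)$ avoids $(-\infty,0]$. The function $X(g)=\frac1{2i}\log\mu(g)$, defined with the principal branch, is real analytic on $\Omega$. Since $\rho(\mu(g))=\mu(g)^{-1}$, it takes values in $\g$ near $1$. By the identity theorem it does so on all of $\Omega$.

We claim that $\Omega$ is closed in $G^\C$. For $|\operatorname{Im}z|<\pi/2$ one has
\[
\sech^2z=\int_\R w(t)e^{itz}\,\dd t,\qquad w(t)=\frac t{2\sinh(\pi t/2)}>0,\qquad\int_\R w=1.
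\]
Let $g\in\Omega$ and $c>0$, and write $\mu=\mu(g)$ and $X=X(g)$. The element $iX-\frac12\log c$ has real spectrum, and substituting it for $z$ gives
\[
4c\,\mu(c+\mu)^{-2}=\int_\R w(t)\,c^{-it/2}e^{-tX}\,\dd t.
\]
The right hand side has seminorm at most $\beta$. Hence
\[
q\big((c+\mu)^{-1}\big)\le\frac\beta{4c}\,q(1+c\mu^{-1}).
\]
If $g_n\in\Omega$ and $g_n\to g$ in $G^\C$, it follows that $(c+\mu(g))(c+\mu(g_n))^{-1}$ tends to $1$ with respect to $q$. It is therefore invertible for large $n$, and so is $c+\mu(g)$. This proves the claim, and $\Omega=[G^\C]_e$.

For $g\in[G^\C]_e$, the element $k(g)=e^{-iX(g)}g$ is fixed by $\rho$. Moreover $X(\rho g)=-X(g)$ and $k(\rho g)=k(g)$.

Now let $x\in\hh$. Since $x(1)\in G$, we may assume that $x(1)=1$. For $0\le\tau\le1$ and $|\theta|\le\pi$, set
\[
x_\tau(e^{i\theta})=\exp\big(i\tau X(x(e^{i\theta}))\big)\,k\big(x(e^{i\tau\theta})\big).
\]
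This is a homotopy from $1$ to $x$ through continuous loops that satisfy the reality condition. Subdividing it, we can write $x=\exp\xi_1\cdots\exp\xi_m$, where the $\xi_j$ are continuous loops with Fourier coefficients in $\g$. Replace each $\xi_j$ by a Fej\'er mean of high order. The product becomes a loop $x'\in[\hh]_e$ such that $x(x')^{-1}\in\hh$ is uniformly close to $1$. The logarithm of this last loop lies in $\mathfrak h$, and so $x\in[\hh]_e$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:}
Let $x=x_-x_+\in\mathcal U$. By (\ref{real}), Proposition \ref{prop1} applies in $B$ to the identity $x_+=x_-^{-1}x$. It also applies in the opposite algebra of $B$ to the identity $x_+^{-1}=x^{-1}x_-$. Thus (\ref{mainest}) holds for all $x\in\mathcal U$.

We show that $\mathcal U$ is closed in $\hh$. Let $x_n=x_{n,-}x_{n,+}\in\mathcal U$ converge to $x\in\hh$. By (\ref{mainest}), the loops
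\[
y_n:=x_{n,-}^{-1}\,x\,x_{n,+}^{-1}=1+x_{n,-}^{-1}(x-x_n)x_{n,+}^{-1}
\]
satisfy $\|y_n-1\|_{W,q}\to0$. By Lemma \ref{spectral}, $y_n\in\mathcal B(A)$ for large $n$, and hence $x\in\mathcal B(A)$. The factors are continuous on $\mathcal B(A)$, so those of $x$ are the limits of the $x_{n,\pm}$. They therefore lie in the closed subgroups $\hh^-_*$ and $\hh^+$, and $x\in\mathcal U$.

So $\mathcal U$ is open and closed, and it contains $G$. By Lemma \ref{components}, $\mathcal U=\hh$. As in \cite{brander}, the loops $x_-(\lambda/\tau)\,x_+(\tau\lambda)$, $0\le\tau\le1$, define a deformation retraction onto $G$. It is continuous because Poisson convolution is a strongly continuous family of contractions of $W(A)$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}:}
The upper bound has just been proved. Let $X\in\g$ have $\spr(X)=a>0$. For $N\ge1$, take
\[
x(\lambda)=\exp\big(N(\lambda+\lambda^{-1})X\big),\qquad\text{so that}\qquad x_+(\lambda)=\exp(N\lambda X).
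\]
One of $\pm ia$ is in the spectrum of $X$, so $q(x_+(\lambda))\ge e^{Na}$ at one of the points $\lambda=\pm i$. On the circle, $x$ is $G$-valued, and therefore $q(\partial_\theta^mx^{\pm1})\le C_mN^m$ for every $m\ge0$. By Jackson's inequality, $q(\Delta_jx^{\pm1})\le C_m\min(1,N2^{-j})^m$. Taking $m>s$ gives $R\le C'N^s$, with $C'$ independent of $N$. Finally $R\to\infty$ as $N\to\infty$, by (\ref{mainest}).
\qed

\begin{remark}\label{endpoint}
Theorem \ref{thm1} fails for bounded $H^{1/2}$ loops, already when $G=U(1)$. Let $\phi$ map $\D^+$ conformally onto the region $|\operatorname{Re}z|<1/(1+(\operatorname{Im}z)^2)$, with $\phi(0)=0$ and $\phi'(0)>0$. The region has finite area and is symmetric in the real axis. So $x=\exp(i\operatorname{Re}\phi)$ is a unimodular $H^{1/2}$ loop with $x(\bar\lambda)=x(\lambda)$. Its only normalized factorization with factors and inverses in the Hardy spaces of exponent $2$ has $x_+=e^{i\phi/2}$. This function is unbounded and has infinite Dirichlet integral.
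\end{remark}

\subsection{Generalization of Theorem \ref{thm1}}
Let $G$ be of bounded type. Let $\kk\subset\hh$ be the Lie subgroup defined by finitely many conditions, each of the form
\[
x(\omega\lambda)=\vartheta(x(\lambda))\qquad\text{or}\qquad x(\omega\lambda)=\vartheta(x(\bar\lambda)).
\]
Here $|\omega|=1$, and $\vartheta$ is an automorphism of $G^\C$, holomorphic in the first case and antiholomorphic in the second. Put $\kk^0=\kk\cap G$, $\kk^\pm=\kk\cap\hh^\pm$ and $\kk^\pm_*=\kk\cap\hh^\pm_*$.

\begin{theorem}\label{thm4}
Theorem \ref{thm1} and the estimate (\ref{mainest}) hold for $\kk$, with $\kk^0$ as the deformation retract. Moreover, let $\hat\tau$ be a continuous involution of $\kk$ which preserves $\kk^0$ and exchanges $\kk^+_*$ and $\kk^-_*$, and let $\kk_{\hat\tau}$ be its fixed point group. Then
\[
\kk=\kk_{\hat\tau}\cdot\kk^+.
\]
The first factor is unique up to right multiplication by $\kk_{\hat\tau}\cap\kk^0$, and can be chosen locally real analytically.
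\end{theorem}

\begin{proof}
By uniqueness, the factors of a loop in $\kk$ satisfy the conditions defining $\kk$. These conditions extend to $\D^\pm$, and so are preserved by the retraction. This proves the first assertion, and shows that $\kk^-_*$ is connected.

For the second we follow \cite{bd,brander} in factorizing $x^{-1}\hat\tau x$. It is enough to treat $x\in\kk^-_*$. Applying the first assertion to the inverse of $x^{-1}\hat\tau x$, we can write uniquely
\[
x^{-1}\hat\tau x=v_+\,c\,v_-,\qquad v_\pm\in\kk^\pm_*,\quad c\in\kk^0.
\]
The left hand side is inverted by $\hat\tau$. Hence $v_-=(\hat\tau v_+)^{-1}$, and $c$ belongs to the set $\mathcal C=\{c\in\kk^0~|~\hat\tau c=c^{-1}\}$.

The group $\kk^0$ acts on $\mathcal C$ by $c\mapsto gc(\hat\tau g)^{-1}$, and the orbits are open. Indeed, if $c'\in\mathcal C$ is near $c$, then the involution $\operatorname{Ad}_c\circ\hat\tau$ inverts $c'c^{-1}$, and so $g=\exp(\frac12\log(c'c^{-1}))$ carries $c$ to $c'$. Since $\kk^-_*$ is connected, our $c$ lies in the orbit of $1$. Thus $c=g(\hat\tau g)^{-1}$, where $g$ can be chosen locally analytically in $x$. Then $xv_+g$ is fixed by $\hat\tau$, and $v_+g\in\kk^+$, as required. Uniqueness follows from $\kk_{\hat\tau}\cap\kk^+\subset\kk^-\cap\kk^+=\kk^0$.
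\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{herm}
We use the following theorem of Pt\'ak \cite{ptak}: on a hermitian Banach $*$-algebra, $q_0(a)=\spr(a^*a)^{1/2}$ is a $C^*$-seminorm, and $\spr(a)\le q_0(a)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}:}
Assume (1). The seminorm $q_0$ is continuous, and the associated completion $B$ is a $C^*$-algebra. For $M\in M_n(A)$, let $q(M)$ be the $C^*$-norm of $\kappa M$ in $M_n(B)$. By Lemma \ref{spectral}(1), $\spr(M)=\spr(\kappa M)\le q(M)$. Also $q=1$ on $U_n(A)$. This proves (2). Theorem \ref{thm1} shows that (2) implies (3), and (3) clearly implies (4).

Now suppose that $A$ is not hermitian. After a real affine change, there is $a=a^*$ with $i$ in its spectrum. Write the matrix units $E_{12},E_{21}\in M_n(\C)$ as
\[
E_{12}=\xi_1+i\eta_1,\qquad E_{21}=\xi_2+i\eta_2,\qquad\xi_j,\eta_j\in\mathfrak u(n).
\]
The matrices $Z_j=\xi_j+a\eta_j\in M_n(A)$ are skew-adjoint. Hence
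\begin{equation}\label{badloop}
x(\lambda)=\exp\big((\lambda-1)Z_1\big)\exp\big((1-\lambda^{-1})Z_2\big)
\end{equation}
belongs to the identity component of $\hh$.

Suppose that $x=x_-x_+$, with $x_-\in\hh^-_*$ and $x_+\in\hh^+$. Conjugation by an invertible element of $A$ commuting with $a$ fixes $x$, and so it fixes $x_\pm$. The commutant of $a$ is spanned by its invertible elements. Therefore the entries of $x_\pm(\lambda)$ and of their inverses lie in the bicommutant $A_0$ of $a$. This is a commutative Banach algebra in which $a$ has the same spectrum as in $A$. It thus has a character taking $a$ to $i$. Applying the character, we get a factorization $d=d_-d_+$, in $\Lambda GL_n(\C)$, of
\[
d(\lambda)=\big(1+(\lambda-1)E_{12}\big)\big(1+(1-\lambda^{-1})E_{21}\big).
\]
The vector $e=(1,-1,0,\dots,0)^t$ satisfies $d(\lambda)e=\lambda^{-1}e$. Hence $d_+e=\lambda^{-1}d_-^{-1}e$ is holomorphic on the whole sphere and vanishes at $\infty$. So $d_+e=0$, which is impossible. Thus (4) fails.
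\qed

\begin{remark}
The restriction $n\ge2$ is needed. If $n=1$ and $A$ is commutative, then every loop in the identity component of $\hh$ has the form $\exp\xi=\exp(P_-\xi)\exp(P_+\xi)$, whether or not $A$ is hermitian.
\end{remark}

\begin{remark}\label{open}
In a group of bounded type every element has spectral radius $1$. For $U_n(A)$ the converse holds, since this property forces $A$ to be hermitian. We do not know whether this property alone implies Theorem \ref{thm1} for an arbitrary infinite dimensional $G$. Nor have we determined the best constant $C$ in (\ref{mainest}).
\end{remark}

\section{An application of the theorems}\label{app}
In null coordinates $(u,v)$, a smooth map $\phi:\R^2\to G$ is a \emph{wave map} if
\[
(\phi^{-1}\phi_u)_v+(\phi^{-1}\phi_v)_u=0.
\]
In the \emph{characteristic problem} one prescribes $\phi(0,0)=1$, together with smooth $\g$-valued functions $a(u)=\phi^{-1}\phi_u(u,0)$ and $b(v)=\phi^{-1}\phi_v(0,v)$. The construction below is the d'Alembert method of Krichever \cite{krichever}; see also \cite{brander,tu}. Our contribution is the class of targets for which it is global.

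\begin{theorem}
If $G$ is of bounded type, the characteristic problem has a unique solution on all of $\R^2$ for all smooth data. For $G=U_n(A)$, with $n\ge2$ and $A$ as in Theorem \ref{thm3}, global solutions exist for all smooth data if and only if $A$ is hermitian.
\end{theorem}

\begin{proof}
Let $F_1:\R\to\hh^+$ and $F_2:\R\to\hh^-$ solve the linear equations
\[
F_1^{-1}F_1'=\tfrac12(1-\lambda)\,a(u),\qquad F_2^{-1}F_2'=\tfrac12(1-\lambda^{-1})\,b(v),
\]
with $F_1(0)=F_2(0)=1$. If $G$ is of bounded type, Theorem \ref{thm1} gives unique smooth maps $y_\pm:\R^2\to\hh^\pm$, equal to $1$ at $\lambda=1$, with
\begin{equation}\label{dal}
F_1(u)^{-1}F_2(v)=y_-y_+^{-1}.
\end{equation}
Put $F=F_1y_-=F_2y_+$. The second expression shows that $F^{-1}F_u$ has no negative powers of $\lambda$, and the first shows that it has no powers above $\lambda^1$. It vanishes at $\lambda=1$. Arguing similarly for $F^{-1}F_v$, we find
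\begin{equation}\label{lax}
F^{-1}\dd F=\tfrac12(1-\lambda)\,\alpha_1\,\dd u+\tfrac12(1-\lambda^{-1})\,\alpha_2\,\dd v,
\end{equation}
with $\g$-valued $\alpha_1,\alpha_2$. Flatness of this form for all $\lambda$ is equivalent to
\[
\partial_v\alpha_1=\tfrac12[\alpha_1,\alpha_2]=-\partial_u\alpha_2.
\]
So $\phi=F|_{\lambda=-1}$ is a $G$-valued wave map. It has the prescribed data, because $F=F_1$ on $v=0$ and $F=F_2$ on $u=0$.

Conversely, let $G$ be arbitrary and let $\phi$ be a global solution. With $\alpha_1=\phi^{-1}\phi_u$ and $\alpha_2=\phi^{-1}\phi_v$, the right hand side of (\ref{lax}) is flat. It integrates to a map $F:\R^2\to\hh$ with $F(0,0)=1$. Integrating in $v$ shows that $F_1^{-1}F\in\hh^-$, and integrating in $u$ shows that $F_2^{-1}F\in\hh^+$. So (\ref{dal}) holds everywhere with these two loops as $y_-$ and $y_+$, which proves uniqueness.

If $A$ is hermitian, then $U_n(A)$ is of bounded type. If it is not, take the constant data $a=Z_1$ and $b=Z_2$ from Section \ref{herm}. Then $F_1(2)^{-1}F_2(2)$ is the loop (\ref{badloop}), which has no factorization. Hence there is no global solution with these data.
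\end{proof}

\end{document}
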